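\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\score}{\mathrm{sc}}

\title{Computing Representative Committees with Small Approval Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deliberation platforms must choose $k$ representative comments out of $m$, although each participant votes on only $t$ of them. For justified representation (JR), prior work places the number of non-adaptive queries between $\Omega(m^{11})$, for large $k$, and $O(m^{\lceil 2k/3\rceil})$. We determine the exponent for every $k$. An explicit linear program gives the best guarantee achievable with queries of each size, and a Thiele rule with polynomial weights attains it. The smallest query size $\tau(k)$ that guarantees JR lies between $\lfloor\sqrt k\rfloor$ and $\lceil\frac\pi2\sqrt{k+1}\rceil$, and the non-adaptive query complexity is $\Theta(m^{\tau(k)})$. For extended justified representation, we locate the threshold within a factor $O(\sqrt{\log k})$. Finally, when each query reaches one random voter and $\frac\pi2\sqrt{k+1}\le t\le k$, adaptive algorithms need $m\,e^{\Theta(k/t)}$ voters for JR, up to factors polynomial in $k$ and logarithmic in $m$.
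\end{abstract}

\section{Introduction}

An approval-based committee satisfies \emph{justified representation} (JR) if every group that forms a $1/k$ fraction of the electorate and agrees on a candidate contains a voter who approves one of the $k$ winners~\citep{aziz2017}. Such a committee is easy to find from complete ballots. On platforms like Polis~\citep{small2021}, however, the candidates are user comments, and a participant sees only a few of them.

\citet{halpern2023} model this constraint by queries that reveal the approvals of $t$ candidates at a time. They give efficient adaptive algorithms for $t>k$. For non-adaptive algorithms, which fix their queries in advance, they show that $O(m^t)$ queries suffice when $t\ge 2k/3$. They also prove lower bounds of $\Omega(m^2)$ for $k\geq 2$, of $\Omega(m^3)$ starting at $k=6$, and, by a computer search, of $\Omega(m^{11})$ for large $k$. These results leave open whether the exponent is bounded, linear in $k$, or something in between. They do not even rule out that a constant query size suffices for every committee size. We therefore ask:
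\begin{quote}
How many candidates must a voter evaluate together for a representative committee to be computable? How many queries are then needed?
\end{quote}

\subsection{Our Contribution}

We use the approach by which \citet{micha2025}, following \citet{halpern2024}, characterize the scoring rules that can be learned from improvement feedback. One builds a profile that the feedback cannot tell apart from its copy with two candidates swapped. Symmetry turns it into a family of indistinguishable profiles, one favoring each candidate. One then shows that any score escaping this obstruction can be learned. Our target is an axiom, so an algorithm may use any rule it likes. We show that the swap obstruction is nevertheless the only one: the search for the worst swap is a linear program, and its dual solution is a voting rule.

In Section~\ref{sec:jr}, this yields the exact size of the largest cohesive group that queries of size $t$ may have to leave unrepresented, for all $k$ and $t$ (Theorem~\ref{thm:exact}). It is a $\Theta(\max\{1/k,1/t^2\})$ fraction of the voters. The least query size $\tau(k)$ that guarantees JR satisfies
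\[
\lfloor\sqrt k\rfloor\le\tau(k)\le\left\lceil\tfrac\pi2\sqrt{k+1}\right\rceil ,
\]
and for $t<\lfloor\sqrt k\rfloor$ no algorithm succeeds with probability above $k/m$ (Theorem~\ref{thm:size}). The non-adaptive query complexity is $\Theta(m^{\tau(k)})$ (Theorem~\ref{thm:nonadaptive}). This closes the gap left by \citet{halpern2023} and improves both of their bounds.

In Section~\ref{sec:ejr}, we show that queries of size $O(\sqrt{k\log k})$ suffice for the stronger axiom EJR+. Our lower bounds apply to it as well, so a factor $O(\sqrt{\log k})$ remains open there.

In Section~\ref{sec:noisy}, each query is answered by one random voter. For $\frac\pi2\sqrt{k+1}\le t\le k$ and $m\ge 2k$, we prove that JR takes $m\,e^{\Theta(k/t)}$ voters, up to factors $k^{O(1)}\log m$. When $m$ is polynomial in $k$, polynomially many voters thus suffice if and only if $t=\Omega(k/\log k)$.

\subsection{Related Work}

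The closest work is that of \citet{halpern2023}. We take from it the query model, the use of nearly symmetric hard instances, and the device of hiding an instance among unapproved candidates. \citet{brill2023} introduce EJR+ and reduce the number of adaptive queries, and \citet{lindeboom2026} study coverage in the same model. The queries in both papers contain the whole current committee. \citet{kehne2026} studies the number of complete ballots that must be sampled, and \citet{springham2026} study queries under spatial preferences. Our swap argument follows the analysis of local search for Proportional Approval Voting by \citet{aziz2018}. For rankings, \citet{cai2026} hide one candidate among many to prove distortion lower bounds for small queries.

Our analytic tools come from polynomial approximation. The scale $\sqrt k$ is familiar from approximate inclusion--exclusion~\citep{linial1990} and the approximate degree of OR~\citep{nisan1994}, and \citet{bogdanov2016} relate approximate degree to indistinguishability. Those results concern the evaluation of a fixed function, whereas a committee selection algorithm need not evaluate any given committee. The polynomials $q_s$ below are those of exact amplitude amplification~\citep{brassard2002}. Lemma~\ref{lem:flat} is a form of the small-error approximation of OR~\citep{kahn1996,buhrman1999}. Lemmas~\ref{lem:bernstein} and~\ref{lem:tv} are versions of known degree--weight tradeoffs and bounds for symmetric distributions~\citep{bogdanov2019,huang2022}. We prove all three in the form we need.

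\section{Model}

Write $[n]=\{1,\dots,n\}$. There is a set $M$ of $m$ candidates and a committee size $1\le k<m$. Throughout, $K=k+1$. A \emph{profile} $D$ is a distribution over approval sets $A\subseteq M$, and $x_a=\one[a\in A]$. The profile $D^{a\leftrightarrow b}$ is obtained by exchanging the names of $a$ and $b$. A \emph{committee} is a set $W\subseteq M$ of size $k$.

\paragraph{Representation Axioms.}
The largest cohesive group that $W$ leaves unrepresented has mass
\[
\nu_D(W)=\max_{c\notin W}\Pr_{A\sim D}[c\in A,\ A\cap W=\emptyset].
\]
The committee satisfies JR if $\nu_D(W)<1/k$. It satisfies EJR+ if $\Pr[c\in A,\ |A\cap W|<\ell]<\ell/k$ for all $c\notin W$ and $\ell\in[k]$. EJR+ implies extended justified representation (EJR), which implies JR~\citep{brill2023}.

\paragraph{Thiele Rules.}
For a real function $w$, let $\score_w(W)=\E\big[\sum_{j=1}^{|A\cap W|}w(j)\big]$. Proportional Approval Voting uses $w(j)=1/j$. We allow $w$ to be negative or non-monotone. A committee is \emph{$\gamma$-stable} for $w$ if replacing one member never raises its score by more than $\gamma$. A committee of maximum score is $0$-stable.

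\paragraph{Approval Queries.}
A $t$-query is a set $Q\subseteq M$ with $|Q|\le t$. An \emph{exact} query returns the distribution of $A\cap Q$. A \emph{noisy} query returns $A\cap Q$ for a fresh sample $A\sim D$. Algorithms may be randomized. They are \emph{non-adaptive} if they choose all queries before seeing any answer.

\paragraph{$t$-Indistinguishable Profiles.}
Two profiles are \emph{$t$-indistinguishable} if they agree on $\Pr[S\subseteq A]$ whenever $|S|\le t$. By inclusion--exclusion, they then answer all exact $t$-queries alike. An \emph{$(n,t,p)$-family} is a collection $\{D^c\}_{c\in U}$ of pairwise $t$-indistinguishable profiles on a set $U$ of $n$ candidates such that $\Pr_{D^c}[A=\{c\}]\ge p$ for every $c\in U$.\footnote{For rational $p$, these are linear conditions with rational coefficients. Our lower bounds for exact queries therefore also hold for finite electorates.}

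\paragraph{Chebyshev Polynomials.}
Let $T_d$ be the Chebyshev polynomial of degree $d$, and let $C_{d,L}(x)=\frac12(1-T_d(1-2x/L))$. Then $C_{d,L}(L\sin^2\theta)=\sin^2(d\theta)$. For $s\in[K]$, set $d_s=\lceil\frac\pi2\sqrt{K/s}\rceil$, $L_s=s/\sin^2(\pi/(2d_s))$ and $q_s=C_{d_s,L_s}$. Since $L_s\ge s(2d_s/\pi)^2\ge K$,
\begin{equation}\label{eq:qs}
\deg q_s=d_s,\qquad q_s(0)=0,\qquad q_s(s)=1,\qquad 0\le q_s\le1\text{ on }[0,K].
\end{equation}

\section{Main $t$-Indistinguishable Approval Profiles}

Our first construction gives one candidate a sizable group of exclusive supporters that small queries cannot detect.

\begin{lemma}\label{lem:construction}
Fix $d\ge1$ and a set $U$ of $n$ candidates. For $i=0,\dots,d$, let $\theta_i=i\pi/(2d)$ and $u_i=\sin^2\theta_i$. Let $\kappa_0=\kappa_d=1/2$, and $\kappa_i=1$ otherwise. Define $D^c$, for $c\in U$, as follows:
\begin{enumerate}
\item The voter has type $i$ with probability $\rho_i=2\kappa_i/d^2$ if $i$ is even, and $\rho_i=2\kappa_i\cot^2\theta_i/d^2$ if $i$ is odd.
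\item She approves $c$ if and only if $i$ is even.
\item She approves each other member of $U$ independently with probability $u_i$.
\end{enumerate}
Then $\{D^c\}_{c\in U}$ is an $(n,d-1,1/d^2)$-family.
\end{lemma}

\begin{proof}
We first check that the $\rho_i$ sum to $1$. The $d$ numbers $\cot(i\pi/(2d))$, for odd $i$ with $0<i<2d$, are the roots of $\operatorname{Re}(z+\im)^d=z^d-\binom d2z^{d-2}+\cdots$, where $z$ is real and $\im=\sqrt{-1}$. Their squares therefore sum to $d(d-1)$. By the symmetry $i\mapsto 2d-i$, the odd types have total probability $(d-1)/d$. The even types have total probability $(2/d^2)(d/2)=1/d$.

A voter of type $0$ approves exactly $c$, and $\rho_0=1/d^2$. It remains to prove indistinguishability. For a polynomial $f$, write $f(\sin^2\theta)=\sum_{|h|\le\deg f}\hat f(h)e^{2\im h\theta}$. The same symmetry and a geometric sum give
\begin{equation}\label{eq:quadrature}
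\sum_{i=0}^d(-1)^i\kappa_if(u_i)=\frac12\sum_{i=0}^{2d-1}(-1)^if\Big(\sin^2\frac{i\pi}{2d}\Big)=d\sum_{h\equiv d\ (\mathrm{mod}\ 2d)}\hat f(h).
\end{equation}
This is zero when $\deg f<d$. Also, for both parities of $i$,
\begin{equation}\label{eq:sign}
\rho_i\big(\one[i\text{ even}]-u_i\big)=\frac{2}{d^2}(-1)^i\kappa_i(1-u_i).
\end{equation}

Let $D^0$ be the profile with the same types in which every member of $U$ is approved independently with probability $u_i$. If $c\notin S$, then $D^c$ and $D^0$ agree on $\Pr[S\subseteq A]$. If $c\in S$ and $|S|=s\le d-1$, then by \eqref{eq:sign} the difference is
\[
\frac2{d^2}\sum_{i=0}^d(-1)^i\kappa_i(1-u_i)u_i^{s-1},
\]
which vanishes by \eqref{eq:quadrature}. So every $D^c$ is $(d-1)$-indistinguishable from $D^0$.
\end{proof}

The next lemma converts a family into lower bounds for randomized algorithms. Its first part adapts Lemma~3.2 of \citet{micha2025} and Lemma~4.2 of \citet{halpern2024}. Its second part is the hiding argument of \citet{halpern2023}.

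\begin{lemma}\label{lem:random}
Suppose that an $(n,h,p)$-family exists, where $k<n\le m$. Say that an algorithm succeeds if its output satisfies $\nu_D(W)<p$.
\begin{enumerate}
\item Every algorithm with exact $h$-queries succeeds with probability at most $k/n$ on some profile.
\item For $h<t\le m$, every non-adaptive algorithm with at most $N$ exact $t$-queries succeeds with probability at most $k/n+N\binom t{h+1}\binom n{h+1}/\binom m{h+1}$ on some profile.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $U$ in $M$ uniformly at random, and let nobody approve the other candidates. Choose $c\in U$ uniformly and run the algorithm on $D^c$. Success requires $c\in W$.

Condition on the embedding and on the random bits of the algorithm. If every query contains at most $h$ members of $U$, the answers and the output do not depend on $c$. Then $c\in W$ with probability at most $k/n$. In the first part, this is always the case. In the second, the queries are independent of the embedding, and a fixed set of $h+1$ candidates lies in $U$ with probability $\binom n{h+1}/\binom m{h+1}$. A union bound gives the extra term. In both parts, some profile is no better than the average.
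\end{proof}

\section{Justified Representation}\label{sec:jr}

For $t\ge0$, consider the linear program
\begin{equation}\label{eq:lp}
\mu(k,t)=\max\big\{r(1):\ \deg r\le t+1,\ \ r(0)=0,\ \ r(K)=1,\ \ 0\le r(j)\le1\text{ for }j\in[k]\big\}
\end{equation}
over real polynomials $r$. The polynomial $x/K$ is feasible, so $1/K\le\mu(k,t)\le1$. Define
\[
\lambda(k,t)=\frac1{K\mu(k,t)},\qquad\tau(k)=\min\{t:\lambda(k,t)<1/k\}.
\]
Section~\ref{sub:exact} shows that $\lambda(k,t)$ is the optimal guarantee for exact $t$-queries. Section~\ref{sub:size} estimates it and derives the non-adaptive query complexity. We begin with a criterion for a swap to be invisible.

\begin{lemma}\label{lem:swap}
Let $D$ be a profile on a set $U$ of $n$ candidates that is invariant under the permutations fixing some $a\in U$. Let $J=|A|$, and suppose that $\E[(nx_a-J)w(J)]=0$ for every polynomial $w$ of degree less than $t$. Then $\{D^{a\leftrightarrow c}\}_{c\in U}$ is an $(n,t,p)$-family with $p=\Pr_D[A=\{a\}]$.
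\end{lemma}

\begin{proof}
Fix $1\le s\le\min\{t,n-1\}$. By symmetry, $\Pr[S\subseteq A]$ takes one value $y_{\rm in}$ on the $s$-sets containing $a$ and one value $y_{\rm out}$ on the other $s$-sets. Regard $\binom{J-1}{s-1}$ as a polynomial in $J$ of degree $s-1$. Then
\[
\sum_{|S|=s}\big(n\one[a\in S]-s\big)\one[S\subseteq A]=nx_a\binom{J-1}{s-1}-s\binom Js=(nx_a-J)\binom{J-1}{s-1}.
\]
The right side has expectation zero. The left side has expectation
\[
(n-s)\binom{n-1}{s-1}y_{\rm in}-s\binom{n-1}{s}y_{\rm out}=(n-s)\binom{n-1}{s-1}(y_{\rm in}-y_{\rm out}).
\]
Hence $\Pr[S\subseteq A]$ depends only on $|S|$ when $|S|\le t$, and no swap changes it.
\end{proof}

\subsection{The Optimal Guarantee for Every Query Size}\label{sub:exact}

The polynomials $r$ of degree at most $t+1$ with $r(0)=0$ and $r(K)=1$ correspond bijectively to the polynomials $w$ of degree less than $t$, through
\begin{equation}\label{eq:rw}
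r(x)=\frac xK+\frac{x(K-x)}Kw(x).
\end{equation}
Under this correspondence,
\begin{equation}\label{eq:two}
1+(K-j)w(j)=\frac{Kr(j)}j\quad(1\le j\le K),\qquad 1-jw(j)=\frac{K(1-r(j))}{K-j}\quad(0\le j\le k).
\end{equation}

\begin{lemma}\label{lem:family}
For every $k\ge1$ and $t\ge0$, there is a $(K,t,\lambda(k,t))$-family.
\end{lemma}

\begin{proof}
Take $|U|=K$ and $a\in U$. Consider the profile that, with probability $\alpha_j$, draws a uniform $j$-set containing $a$ (for $1\le j\le K$) and, with probability $\beta_j$, draws a uniform $j$-set avoiding $a$ (for $0\le j\le k$). We maximize $\alpha_1$ over $\alpha,\beta\ge0$ subject to
\[
\sum_j\alpha_j+\sum_j\beta_j=1,\qquad \sum_j\alpha_j(K-j)j^s-\sum_j\beta_jj^{s+1}=0\quad(0\le s<t).
\]
The point $\alpha_1=1/K$, $\beta_1=k/K$ is feasible, so the optimum $p$ is positive. The constraints are the hypothesis of Lemma~\ref{lem:swap}, which gives a $(K,t,p)$-family.

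By strong duality, there is a polynomial $v$ of degree less than $t$ with
\[
p+(K-j)v(j)\ge\one[j=1]\quad(1\le j\le K),\qquad p-jv(j)\ge0\quad(0\le j\le k).
\]
Let $w=v/p$ and define $r$ by \eqref{eq:rw}. By \eqref{eq:two}, $r$ is feasible in \eqref{eq:lp} and $Kr(1)\ge1/p$. Therefore $p\ge\lambda(k,t)$.
\end{proof}

The dual polynomial also defines a Thiele rule. The expression that vanishes in Lemma~\ref{lem:swap} is exactly the one that stability controls.

\begin{lemma}\label{lem:thiele}
Let $w$ be a polynomial of degree less than $t$.
\begin{enumerate}
\item The answers to all exact $t$-queries determine $\score_w(W)$ for every $W$.
\item Let $c\notin W$, $U=W\cup\{c\}$ and $J=|A\cap U|$. Then, for every $y\in U$,
\begin{equation}\label{eq:gain}
\score_w(U\setminus\{y\})-\score_w(W)=\E[(x_c-x_y)w(J)].
\end{equation}
If $W$ is $\gamma$-stable for $w$, with $\gamma\ge0$, then $\E[(Kx_c-J)w(J)]\le K\gamma$.
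\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(z)=\sum_{j=1}^zw(j)$ is a polynomial of degree at most $t$, so it is a linear combination of $\binom z0,\dots,\binom zt$. The first part follows because $\E\binom{|A\cap W|}s$ is the sum of $\Pr[S\subseteq A]$ over the $s$-subsets $S$ of $W$.

For the second part, $F(|A\cap(U\setminus\{y\})|)=F(J)-x_yw(J)$. Subtracting the case $y=c$ gives \eqref{eq:gain}. Summing \eqref{eq:gain} over $y\in U$ and using $\sum_{y\in U}x_y=J$ gives the last claim.
\end{proof}

\begin{theorem}\label{thm:exact}
For all $m>k\ge1$ and $t\ge0$:
\begin{enumerate}
\item A deterministic algorithm with exact $t$-queries finds a committee with $\nu_D(W)\le\lambda(k,t)$ on every profile $D$.
\item Every algorithm with exact $t$-queries, on some profile $D$, outputs a committee with $\nu_D(W)\ge\lambda(k,t)$ with probability at least $1/K$.
\end{enumerate}
In particular, exact $t$-queries can guarantee JR if and only if $t\ge\tau(k)$.
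\end{theorem}

\begin{proof}
The second part follows from Lemmas~\ref{lem:family} and~\ref{lem:random}. For the first, let $r$ be optimal in \eqref{eq:lp}, and let $w$ be given by \eqref{eq:rw}. By Lemma~\ref{lem:thiele}, we can compute a committee $W$ that maximizes $\score_w$. Fix $c\notin W$ and let $J=|A\cap(W\cup\{c\})|$. We claim that every approval set satisfies
\[
Kr(1)\cdot\one[c\in A,\ A\cap W=\emptyset]\le1+(Kx_c-J)w(J).
\]
If $c\in A$, the right side is $Kr(J)/J$ by \eqref{eq:two}. This is nonnegative, and it equals $Kr(1)$ when $A\cap W=\emptyset$. If $c\notin A$, then $J\le k$ and the right side is $K(1-r(J))/(K-J)\ge0$. This proves the claim.

By Lemma~\ref{lem:thiele} with $\gamma=0$, the right side has expectation at most $1$. Hence $\nu_D(W)\le1/(Kr(1))=\lambda(k,t)$. The last assertion holds because $\lambda(k,t)$ is nonincreasing in $t$.
\end{proof}

For example, take $k=6$ and $t=2$. Interpolating a feasible cubic at $0,2,5,7$ gives $r(1)=\frac45r(2)-\frac15r(5)+\frac2{35}\le\frac67$. Thus $\lambda(6,2)\ge1/6$ and $\tau(6)\ge3$, in agreement with the seven-candidate instance of \citet{halpern2023}.

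\subsection{Query Size and Non-Adaptive Algorithms}\label{sub:size}

\begin{theorem}\label{thm:size}
For all $k,t\ge1$,
\[
\max\Big\{\frac1K,\frac1{(t+1)^2}\Big\}\le\lambda(k,t)\le\max\Big\{\frac1K,\frac{\pi^2}{4t^2}\Big\}.
\]
Consequently, $\lfloor\sqrt k\rfloor\le\tau(k)\le\lceil\frac\pi2\sqrt{k+1}\rceil$. Moreover, if $t<\lfloor\sqrt k\rfloor$, every algorithm with exact $t$-queries satisfies JR with probability at most $k/m$ on some profile.
\end{theorem}

\begin{proof}
We have $\lambda(k,t)\ge1/K$ because $\mu(k,t)\le1$. Next, apply Lemma~\ref{lem:construction} with $d=t+1$ and $n=m$. By Lemma~\ref{lem:random}, no algorithm achieves $\nu_D(W)<1/(t+1)^2$ with probability above $k/m$ on all profiles. Together with the first part of Theorem~\ref{thm:exact}, this gives $\lambda(k,t)\ge1/(t+1)^2$. It also gives the last statement, since there $1/(t+1)^2\ge1/k$.

For the upper bound, let $L=\max\{K,1/\sin^2(\pi/(2t))\}$ and $q=C_{t,L}$. The polynomial
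\[
r(x)=\frac xK+\Big(1-\frac xK\Big)q(x)
\]
is feasible in \eqref{eq:lp}, and $r(1)\ge q(1)$. If $L=1/\sin^2(\pi/(2t))$, then $q(1)=1$ and $\lambda(k,t)=1/K$. Otherwise $L=K$, and $\theta=\arcsin(1/\sqrt K)$ satisfies $t\theta<\pi/2$. Then
\[
q(1)=\sin^2(t\theta)\ge\Big(\frac{2t\theta}\pi\Big)^2\ge\frac{4t^2}{\pi^2K},
\]
so $\lambda(k,t)\le\pi^2/(4t^2)$. The bounds on $\tau(k)$ follow, using also $\lambda(k,0)=1$.
\end{proof}

The same threshold is the exponent of the non-adaptive query complexity.

\begin{theorem}\label{thm:nonadaptive}
Fix $k$, $t\ge\tau(k)$ and $\varepsilon\in(0,1)$, and let $m$ grow. For non-adaptive algorithms with exact $t$-queries:
\begin{enumerate}
\item $O(m^{\tau(k)})$ queries suffice to guarantee JR deterministically.
\item $\Omega(m^{\tau(k)})$ queries are needed to satisfy JR with probability at least $1-1/(2K)$ on every profile.
\item $\Omega(m^{\lfloor\sqrt k\rfloor})$ queries are needed to satisfy JR with probability at least $\varepsilon$ on every profile.
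\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, query every set of size $\tau(k)$ and apply Theorem~\ref{thm:exact}.

For the second, $\lambda(k,\tau(k)-1)\ge1/k$, so Lemma~\ref{lem:family} gives a $(K,\tau(k)-1,1/k)$-family. By Lemma~\ref{lem:random}, $N$ queries succeed with probability at most $1-1/K+O(N/m^{\tau(k)})$ on some profile.

For the third, apply Lemma~\ref{lem:construction} with $d=\lfloor\sqrt k\rfloor$ and $n=\lceil2k/\varepsilon\rceil$. Lemma~\ref{lem:random} then bounds the success probability by $\varepsilon/2+O(N/m^d)$.
\end{proof}

\section{Extended Justified Representation}\label{sec:ejr}

For JR, the weights $w(x)=q_1(x)/x$ suffice. They agree with Proportional Approval Voting at $x=1$ and lie between $0$ and $1/x$ elsewhere. For EJR+, we use weights that are close to $1/x$ at every integer. The following lemma is proved in Appendix~\ref{app:flat}.

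\begin{lemma}\label{lem:flat}
Let $R=1+\lceil\log_4K\rceil$ and $d_+=\lfloor7\sqrt{KR}\rfloor$. There is a polynomial $q_+$ of degree at most $d_+$ such that $q_+(0)=0$, $0\le q_+\le1$ on $[0,K]$, and $q_+(j)\ge1-1/(4K)$ for all $j\in[K]$.
\end{lemma}

We state the guarantee with some slack, which we will need for noisy queries.

\begin{lemma}\label{lem:stable}
Let $\gamma=1/(4K^2)$. A committee that is $\gamma$-stable for $q_1(x)/x$ satisfies JR. A committee that is $\gamma$-stable for $q_+(x)/x$ satisfies EJR+.
\end{lemma}

\begin{proof}
Let $q$ be either polynomial and $w(x)=q(x)/x$. Fix $c\notin W$ and let $J=|A\cap(W\cup\{c\})|$. Since $Jw(J)=q(J)\le1$, Lemma~\ref{lem:thiele} gives
\[
\E[x_cw(J)]\le\frac1K+\gamma=\frac{4K+1}{4K^2}.
\]
The random variable $x_cw(J)$ is nonnegative. For $q=q_1$ we have $w(1)=1$, so $\nu_D(W)\le1/K+\gamma<1/k$.

For $q=q_+$, a voter with $c\in A$ and $|A\cap W|<\ell$ has $1\le J\le\ell$, and hence $w(J)\ge(4K-1)/(4K\ell)$. Therefore
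\[
\Pr[c\in A,\ |A\cap W|<\ell]\le\frac\ell K\cdot\frac{4K+1}{4K-1}<\frac\ell k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ejr}
EJR+ can be guaranteed by $O(m^{d_+})$ non-adaptive exact queries of size $d_+=O(\sqrt{k\log K})$. The lower bounds of Theorems~\ref{thm:size} and~\ref{thm:nonadaptive} hold for EJR and EJR+.
\end{theorem}

\begin{proof}
Query every set of size $\min\{d_+,m\}$ and output a committee of maximum score for $q_+(x)/x$. Lemmas~\ref{lem:thiele} and~\ref{lem:stable} apply. The lower bounds carry over because both axioms imply JR.
\end{proof}

\section{Noisy Queries}\label{sec:noisy}

Near the threshold $t\approx\sqrt k$, the information that identifies a JR committee is present but faint. We now determine how many voters an adaptive algorithm needs in order to extract it. The upper bound uses Lemma~\ref{lem:bernstein} and the lower bound uses Lemma~\ref{lem:tv}. They are proved in Appendices~\ref{app:bernstein} and~\ref{app:tv}.

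\begin{lemma}\label{lem:bernstein}
Let $n\ge1$, and let $f$ be a polynomial of degree at most $h\le n$ with $|f|\le1$ on $[0,1]$. Write $f(u)=\sum_{i=0}^nb_i\binom niu^i(1-u)^{n-i}$. Then $|b_i|\le(n+1)e^{h^2/n}$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:tv}
Take $U=M$ and $d=\lfloor\sqrt k\rfloor$ in Lemma~\ref{lem:construction}, and let $D^0$ be the profile from its proof. Let $|Q|\le t\le k$. The distributions of $A\cap Q$ under $D^c$ and $D^0$ coincide if $c\notin Q$. Otherwise, their total variation distance is at most $\eta=7e^{-k/(8t)}$.
\end{lemma}

\begin{theorem}\label{thm:noisy}
Let $1\le t\le k$ and $\delta\in(0,1/2)$.
\begin{enumerate}
\item If $t\ge\frac\pi2\sqrt{k+1}$, an adaptive algorithm satisfies JR with probability at least $1-\delta$ using $m\,k^{O(1)}e^{O(k/t)}\log(m/\delta)$ noisy $t$-queries.
\item If $t\ge d_+$, the same holds for EJR+ with $e^{O(k\log k/t)}$ in place of $e^{O(k/t)}$.
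\item If $m\ge2k$, every algorithm that satisfies JR with probability at least $2/3$ on all profiles makes at least $m\,e^{k/(8t)}/(42t)$ noisy $t$-queries in the worst case.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first two parts, let $q$ be $q_1$ or $q_+$, let $d\le t$ be its degree, and put $w(x)=q(x)/x$. Markov's inequality for polynomials~\citep{borwein1995} states that $\max|q'|\le(2d^2/K)\max|q|$ on $[0,K]$. Since $q(0)=0$, this gives $|w|\le2K$ on $[0,K]$. By Lemma~\ref{lem:bernstein} with $n=t-1$ and $h=d-1$,
\[
w(Ku)=\sum_{i=0}^{t-1}b_i\binom{t-1}iu^i(1-u)^{t-1-i},\qquad|b_i|\le B:=2K^2e^{d^2/t}.
\]

Given a set $U$ of $K$ candidates and $y\in U$, draw $t-1$ members of $U$ independently and uniformly. Ask a fresh voter about $y$ and the drawn candidates. Let $I$ count the draws she approves, with multiplicity. Conditional on her approval set, $I$ is binomial with parameters $t-1$ and $J/K$, where $J=|A\cap U|$. Thus $x_yb_I$ is an unbiased estimate of $\E[x_yw(J)]$, and its absolute value is at most $B$.

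Let $\gamma=1/(4K^2)$ and start from any committee $W$. In each round, estimate $\E[x_yw(J)]$ within $\gamma/8$ for every $c\notin W$ and every $y\in U=W\cup\{c\}$. By \eqref{eq:gain}, this gives the gain of every swap within $\gamma/4$. Make a swap whose estimated gain exceeds $\gamma/2$, or stop if there is none.

Suppose that all estimates are accurate. Then every swap gains more than $\gamma/4$. Scores lie in $[0,k]$, so there are at most $4k/\gamma+1$ rounds, and we cut the algorithm off after that many. The final committee is $\gamma$-stable, so Lemma~\ref{lem:stable} applies. There are at most $m\,k^{O(1)}$ estimates in total. By Hoeffding's inequality and a union bound, $O(B^2\gamma^{-2}\log(m/\delta))$ voters per estimate make all of them accurate with probability at least $1-\delta$. Finally, $d^2=O(k)$ for $q_1$ and $d^2=O(k\log k)$ for $q_+$.

For the third part, use the profiles of Lemma~\ref{lem:tv}. Under $D^c$, at least a $1/k$ fraction of the voters approve only $c$, so JR requires $c\in W$. Suppose that the algorithm makes at most $N$ queries, and let $N_c$ count those containing $c$. Couple its runs on $D^c$ and $D^0$ with the same random bits. While the runs agree, a query avoiding $c$ can be answered identically, and a query containing $c$ separates them with probability at most $\eta$. Hence
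\[
\Pr_{D^c}[c\in W]\le\Pr_{D^0}[c\in W]+\eta\,\E_{D^0}[N_c].
\]
Averaging over $c\in M$ gives $2/3\le(k+\eta tN)/m\le1/2+\eta tN/m$. Therefore $N\ge m/(6\eta t)$.
\end{proof}

\section{Discussion}

For JR, our results give the optimal query size and the non-adaptive exponent for every $k$. For EJR and EJR+, they place both between $\Omega(\sqrt k)$ and $O(\sqrt{k\log k})$, and we do not know which bound is tight. The program \eqref{eq:lp} also invites a finer analysis: we have not determined whether $\tau(k)/\sqrt k$ converges, or to which value in $[1,\pi/2]$. Lastly, we did not optimize the polynomial factors in Theorem~\ref{thm:noisy}, and they would matter for the small committees used in practice.

\appendix

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

\begin{proof}
Note that $R\le K$ and $4^{-R}\le1/(4K)$. Let $n=\lceil2\sqrt{K/R}\rceil$ and $H(x)=K\,C_{n,K}(x)/(n^2x)$. This is a polynomial of degree $n-1$, and
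\[
H(K\sin^2\theta)=\Big(\frac{\sin n\theta}{n\sin\theta}\Big)^2.
\]
Hence $H(0)=1$ and $0\le H\le1$ on $[0,K]$. On $[R,K]$, we also have $H(x)\le K/(n^2x)\le1/4$. Define
\[
q_+=1-H^R\prod_{s=1}^R(1-q_s).
\]
By \eqref{eq:qs}, $q_+(0)=0$ and $0\le q_+\le1$ on $[0,K]$. For an integer $1\le j\le R$, the factor $1-q_j$ vanishes at $j$, so $q_+(j)=1$. For $R\le j\le K$, we have $q_+(j)\ge1-4^{-R}$. The degree of $q_+$ is at most
\[
2R\sqrt{K/R}+\sum_{s=1}^R\Big(\frac\pi2\sqrt{K/s}+1\Big)\le(2+\pi)\sqrt{KR}+R\le7\sqrt{KR}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:bernstein}}\label{app:bernstein}

\begin{proof}
We use Bernstein's growth inequality~\citep{borwein1995}: if $\deg f\le h$ and $|f|\le1$ on $[0,1]$, then $|f(z)|\le e^{hy}$ for every complex $z$, where $y\ge0$ is defined by $\cosh y=|z|+|1-z|$. Let
\[
P(\alpha,\beta)=\sum_{i=0}^nb_i\binom ni\alpha^i\beta^{n-i}=(\alpha+\beta)^nf\Big(\frac\alpha{\alpha+\beta}\Big).
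\]
Take complex $\alpha,\beta$ with $|\alpha|+|\beta|=1$ and $\alpha+\beta\ne0$. For $z=\alpha/(\alpha+\beta)$, we have $\cosh y=1/|\alpha+\beta|$. Therefore $|P(\alpha,\beta)|\le e^{hy}/\cosh^ny$.

Put $\xi=h/n\in[0,1]$. The inequalities $(1\pm\xi)e^{\mp\xi}\le1$ and convexity give
\[
\cosh y\ge\frac{1+\xi}2e^{y-\xi}+\frac{1-\xi}2e^{-(y-\xi)}\ge e^{\xi(y-\xi)}.
\]
It follows that $|P(\alpha,\beta)|\le e^{h^2/n}$. By continuity, this also holds when $\alpha+\beta=0$.

Now fix $i$ and let $u=i/n$. The $i$-th Fourier coefficient of $\varphi\mapsto P(ue^{\im\varphi},1-u)$ is $b_i\binom niu^i(1-u)^{n-i}$, so this number has absolute value at most $e^{h^2/n}$. Since $i$ is a mode of the binomial distribution with parameters $n$ and $i/n$, we have $\binom niu^i(1-u)^{n-i}\ge1/(n+1)$. The bound on $b_i$ follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:tv}}\label{app:tv}

\begin{proof}
The case $c\notin Q$ is immediate from the construction. Let $c\in Q$. Enlarging $Q$ cannot decrease the distance, so assume that $|Q|=t$.

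Fix an approval pattern on $Q\setminus\{c\}$ with $s$ approvals, and let $f_s(u)=u^s(1-u)^{t-s}$. By \eqref{eq:sign} and \eqref{eq:quadrature}, the probabilities under $D^c$ and $D^0$ of seeing this pattern together with $x_c=1$ differ by
\[
\Delta_s=\frac2{d^2}\sum_{i=0}^d(-1)^i\kappa_if_s(u_i)=\frac2d\sum_{h\equiv d\ (\mathrm{mod}\ 2d)}\hat f_s(h).
\]
With $x_c=0$, they differ by $-\Delta_s$. The total variation distance is therefore
\begin{equation}\label{eq:tv}
\sum_{s=0}^{t-1}\binom{t-1}s|\Delta_s|\le\frac2d\sum_{h\equiv d\ (\mathrm{mod}\ 2d)}\ \sum_{s=0}^t\binom ts|\hat f_s(h)|.
\end{equation}

We have $\hat f_s(h)=\frac1\pi\int_0^\pi\sin^{2s}\theta\,\cos^{2(t-s)}\theta\,e^{-2\im h\theta}\,d\theta$. The integrand is entire and has period $\pi$, so we may move the path to $\operatorname{Im}\theta=-y\operatorname{sgn}(h)$ for any $y\ge0$. On this line, $|e^{-2\im h\theta}|=e^{-2|h|y}$ and $|\sin\theta|^2+|\cos\theta|^2=\cosh2y$. The binomial theorem gives
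\[
\sum_{s=0}^t\binom ts|\hat f_s(h)|\le(\cosh2y)^te^{-2|h|y}\le e^{2ty^2-2|h|y}.
\]
For $y=|h|/(2t)$, the last expression is $e^{-h^2/(2t)}$.

Let $z=e^{-d^2/(2t)}$. Since $d^2\ge k/4$ and $t\le k$, we have $z\le e^{-k/(8t)}\le e^{-1/8}$. The frequencies in \eqref{eq:tv} are $h=\pm(2j+1)d$ for $j\ge0$, and $(2j+1)^2\ge1+8j$. The distance is thus at most
\[
\frac4d\cdot\frac z{1-z^8}\le\frac{4z}{1-1/e}\le7e^{-k/(8t)}.\qedhere
\]
\end{proof}

\end{document}
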